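# Exact matrix product ground spaces for frustration-free chains with bounded degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ogata proved that, under five hypotheses, the ground spaces of a translation-invariant frustration-free spin chain are exponentially close to matrix product spaces. We show that the first hypothesis alone, bounded degeneracy, makes them exactly equal to matrix product spaces, with one tuple of matrices for all lengths. We then prove that such a chain is gapped if and only if the tuple can be chosen in an explicit class. It follows that the edge convergence hypothesis in Ogata's theorem is redundant. We also show that the gap is decidable for chains with bounded degeneracy, and we answer questions of Govorov and Ufnarovski on graded algebras of linear growth in characteristic zero.

## 1. Introduction

### 1.1 Setting

Let $V=\mathbb C^n$, $n\ge2$. We identify vectors of $V^{\otimes N}$ with functions on words of length $N$ in the letters $1,\dots,n$. For $h\ge0$ on $V^{\otimes m}$, put
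$$H_N=\sum_{i=1}^{N-m+1}h_{[i,i+m-1]},\qquad \mathcal G_N=\ker H_N .$$
Let $G_N$ be the projection onto $\mathcal G_N$, and $G_J$ its translate to an interval $J$ of length $N$. A *ground state* on an infinite interval is a state vanishing on all translates of $h$ in that interval. Under (A1) below, this agrees with the definition in [O2], by [O2, Lemma 2.1].

For $B=(B_1,\dots,B_n)\in M_D^n$ and a word $w=\mu_1\cdots\mu_N$, put $B_w=B_{\mu_1}\cdots B_{\mu_N}$ and
$$\Gamma_N(X)=\sum_{|w|=N}\operatorname{Tr}(B_w^*X)\,|w\rangle,\qquad \mathcal G_{N,B}=\operatorname{Ran}\Gamma_N,\qquad T_B(X)=\sum_\mu B_\mu XB_\mu^* .$$
Let $G_{N,B}$ be the projection onto $\mathcal G_{N,B}$. Its rank is $\dim\operatorname{span}\{B_w:|w|=N\}$.

We write $O(s^N)$ for a quantity bounded by $Cs^N$ with some constants $C$ and $s<1$. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$.

### 1.2 Previous results

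Ogata's hypotheses are as follows, with the fourth split into its two parts.

- **(A1)** There is $d$ with $1\le\dim\mathcal G_N\le d$ for all $N$.
- **(A2)** There is $\gamma_0>0$ with $H_N\ge\gamma_0(1-G_N)$ for all $N$.
- **(A3)** The ground state on $\mathbb Z$ is unique.
- **(A4a)** There are factor ground states $\omega_R,\omega_L$ on the right and left half-lines such that, on the first (respectively last) $l$ sites, the state $G_N/\operatorname{Tr}G_N$ is within $O(s^{N-l})$ of $\omega_R$ (respectively $\omega_L$) in norm.
- **(A4b)** The nonzero eigenvalues of the density matrices of $\omega_R,\omega_L$ on the $l$ sites next to the edge are bounded below, uniformly in $l$.
- **(A5)** Each half-line ground state is at distance less than $2$ from one of its proper translates.

In (A1) and (A2), "all $N$" is equivalent to "all large $N$".

**Theorem (Ogata [O2]).** *If all these hypotheses hold, there is a tuple $B$ in the class $\mathrm{ClassA}$ of [O1] such that $\|G_N-G_{N,B}\|=O(s^N)$, and a parent Hamiltonian of $B$ has the same ground states as $H$ on $\mathbb Z$ and on both half-lines.*

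This is the strongest result I know that passes from a general Hamiltonian to matrices describing its finite-volume ground spaces. Matsui [M] had obtained matrix product descriptions of pure translation-invariant ground states on $\mathbb Z$ under (A1). Ogata [O3] later classified the phases of a subclass of ClassA.

In the opposite direction, sufficient conditions on $B$ for a gapped parent Hamiltonian were given by Fannes, Nachtergaele and Werner [FNW], Nachtergaele [N] and Ogata [O1]. Garre-Rubio, Turzillo and Molnár [GTM] gave a condition, more general than block injectivity, under which the spaces $\mathcal G_{N,B}$ are the ground spaces of a parent Hamiltonian.

### 1.3 New results

**Theorem 1.** *If (A1) holds, there is a tuple $B$ with $\mathcal G_N=\mathcal G_{N,B}$ for every $N$. Moreover, $\dim\mathcal G_N$ is eventually periodic.*

To characterize the gap, we define **Class G** to consist of the tuples $B$ satisfying the following two conditions.

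**(G1)** There are a finite nonempty set $\Sigma$, a permutation of $\Sigma$ written $\alpha\mapsto\alpha+1$, and nonzero matrices $e_\alpha\ge0$ with mutually orthogonal ranges, such that $T_B(e_{\alpha+1})=e_\alpha$ and $T_B$ has spectral radius less than $1$ on $M_D/\operatorname{span}\{e_\alpha\}$.

The permutation may have several cycles. If its order is $p$, then $T_B^{pk}$ converges as $k\to\infty$ to a positive projection onto $\operatorname{span}\{e_\alpha\}$. Hence there are unique $\rho_\alpha\ge0$ with
$$T_B^N(X)=\sum_\alpha\operatorname{Tr}(\rho_{\alpha+N}X)\,e_\alpha+O(s^N)\|X\|. \tag{1}$$
They satisfy $\operatorname{Tr}(\rho_\alpha e_\beta)=\delta_{\alpha\beta}$ and $T_B^*(\rho_\alpha)=\rho_{\alpha+1}$.

**(G2)** For all large $N$,
$$\dim\operatorname{span}\{B_w:|w|=N\}=\sum_\alpha\operatorname{rk}e_\alpha\cdot\operatorname{rk}\rho_{\alpha+N}.$$

When $|\Sigma|=1$, condition (G1) says that $1$ is an algebraically simple eigenvalue of $T_B$ and that all other eigenvalues have modulus less than $1$. Conditions of this kind occur among the sufficient conditions in [O1, Section 2]. The main point of the next theorem is their necessity.

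**Theorem 2.**

*(a) An interaction $h$ satisfies (A1) and (A2) if and only if there is $B$ in Class G with $\mathcal G_N=\mathcal G_{N,B}$ for every $N$.*

*(b) If $B$ is in Class G and $m$ is large, then $h=1-G_{m,B}$ satisfies (A1) and (A2), and $\mathcal G_N=\mathcal G_{N,B}$ for $N\ge m$.*

*(c) In either situation, (A3) holds if and only if $|\Sigma|=1$. In that case (A4a) also holds.*

Thus (A3), (A4a), (A4b), (A5) and the error term all disappear from Ogata's theorem when ClassA is replaced by Class G. The examples in Section 7 show that ClassA itself does not suffice.

**Corollary 3.** *Conditions (A1)–(A3) imply (A4a). Hence Ogata's theorem holds, with its original conclusion, without assuming (A4a). Under (A1) and (A2) alone, $H$ is joined to a Class G parent Hamiltonian by a uniformly gapped path along which the ground spaces are constant for all large $N$.*

This follows at once from Theorem 2, taking the straight line between the two Hamiltonians as the path. The path in [O2] allows an exponentially small splitting of the ground energy.

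The spectral gap problem for general translation-invariant chains is undecidable [BCLP]. Bravyi and Gosset [BG] solved it for frustration-free nearest-neighbour qubit chains. The next result allows any local dimension and any range.

**Theorem 4.** *There is an algorithm which, given an interaction $h$ with algebraic entries that satisfies (A1), decides whether (A2) holds. The bound $d$ need not be supplied.*

The proof of Theorem 1 also gives a purely algebraic result.

**Theorem 5.** *Let $A$ be a finitely presented connected graded algebra over a field of characteristic zero, with $\sup_N\dim A_N<\infty$. Then $\dim A_N$ is eventually periodic, and the normal words for any degree-lexicographic order form a regular language. Over $\mathbb C$, the algebra $A$ embeds in some $M_D(\mathbb C[t])$.*

This answers, in characteristic zero, the questions of Govorov and Ufnarovski stated as Questions 1.1 and 1.2 in [P]. There Piontkovski settled positive characteristic, where counterexamples exist. He also found the connection with the Skolem–Mahler–Lech theorem and treated a special family in characteristic zero. I know of no earlier general solution in characteristic zero.

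## 2. Rational series

A *series* is a function on the words over a finite alphabet. Its shifts are $(\partial_uf)(w)=f(uw)$. It is *rational* if its shifts span a finite-dimensional space. Equivalently, $f(w)=\lambda C_w\zeta$ for a tuple of matrices $C$, a row $\lambda$ and a column $\zeta$; see [BeR]. Vector-valued series are treated componentwise.

Rationality is preserved by sums, complex conjugation and pointwise products, the last by taking tensor products of matrices. It is also preserved by changing finitely many values and by attaching a fixed prefix or suffix to all words.

A rational series in one letter is a *linear recurrence sequence* (LRS), that is, a sequence with rational generating function. For large $N$ it has the form
$$q(N)=\sum_i p_i(N)\lambda_i^N,$$
with distinct nonzero roots $\lambda_i$ and nonzero polynomials $p_i$. Put
$$\operatorname{rad}q=\max_i|\lambda_i|=\limsup_N|q(N)|^{1/N},$$
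with $\operatorname{rad}q=0$ if $q$ is eventually zero. Eventually periodic sequences are LRS. The **Skolem–Mahler–Lech theorem** [L] states that the zero set of a complex LRS is eventually periodic.

A sequence of vectors $\psi_N\in V^{\otimes N}$ is a series in $n$ letters. A sequence of operators $Y_N$ on $V^{\otimes N}$ is a series in $n^2$ letters. The product of two rational operator sequences is rational, with matrices $\sum_\nu C_{\mu\nu}\otimes C'_{\nu\kappa}$. In the same way, applying a rational operator sequence to a rational vector sequence, or multiplying by an LRS, preserves rationality. If $Y$ is rational, then so are $Y_{N-1}\otimes1$ and $1\otimes Y_{N-1}$, and $\operatorname{Tr}Y_N$ is an LRS.

**Lemma 2.1.** *Let $Y_N\ge0$ be a rational operator sequence of bounded rank. Let $\Pi_N$ be its support projection, and $q(N)>0$ the product of its nonzero eigenvalues. Then $\operatorname{rk}Y_N$ is eventually periodic, $q$ is an LRS, and $q(N)\Pi_N$ is rational. The same holds for matrices of fixed size, with "rational" meaning that the entries are LRS.*

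*Proof.* Let $\epsilon_j(N)$ be the $j$th elementary symmetric function of the eigenvalues. By Newton's identities it is a polynomial in the traces $\operatorname{Tr}Y_N^i$, so it is an LRS. The rank
$$r=r(N)=\max\{j:\epsilon_j(N)\ne0\}$$
is eventually periodic by Skolem–Mahler–Lech. We have $q=\epsilon_r$, and the Cayley–Hamilton theorem on the range of $Y_N$ gives
$$q(N)\Pi_N=\sum_{j<r}(-1)^{r-1-j}\epsilon_j(N)Y_N^{r-j}.$$
The indicator of each set $\{N:r(N)=r_0\}$ is an LRS, so the claims follow. ∎

Call a series $\psi$ with values in a finite-dimensional space $\mathcal J$ a *ground series* if $\psi_N\in\mathcal G_N\otimes\mathcal J$ for all $N$. Since $\mathcal G_{a+b}\subset\mathcal G_a\otimes\mathcal G_b$, every series $w\mapsto\psi(uwv)$ is then a ground series too.

**Lemma 2.2.** *Let $M$ be a nonzero finite-dimensional shift-invariant space of ground series, with any inner product. Define $B_\mu^*=\partial_\mu|_M$. Then $\mathcal G_{N,B}\subset\mathcal G_N$ for all $N$. Each scalar component of each element of $M$ equals $(\Gamma_N(X))_N$ for some $X$ independent of $N$.*

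*Proof.* We have $B_w^*=\partial_w$, so $\Gamma_N(\psi\eta^*)(w)=\langle\eta,\partial_w\psi\rangle$. The component evaluations $\psi\mapsto\psi^j(v)$ separate the points of $M$, so they span its dual. Thus $\mathcal G_{N,B}$ is spanned by the vectors $w\mapsto\psi^j(wv)$, which lie in $\mathcal G_N$. Taking $v$ empty gives the last claim. ∎

## 3. Exact representation

Ground spaces are dual to the homogeneous components of a graded algebra. This duality is standard; see [MKSB] for a recent use.

Let $F=\mathbb C\langle x_1,\dots,x_n\rangle$, where the generators have positive integer degrees. Let $A=F/I$, where $I$ is a proper homogeneous ideal and $\dim A_N\le d$ for all $N$. We regard series as linear functionals on $F$.

Order words first by degree and then lexicographically. A word is *normal* if it is not a linear combination of smaller words modulo $I$. The normal words form a basis of $A$, and every factor of a normal word is normal.

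The following lemma is classical and goes back to Bergman; see also [P, Proposition 2.1].

**Lemma 3.1.** *There are finite sets of words $\mathcal U,\mathcal C$, with all words in $\mathcal C$ of the same degree $p>0$, such that every normal word is $ac^kb$ with $a,b\in\mathcal U$, $c\in\mathcal C$ and $k\ge0$.*

*Proof.* There are $O(\ell)$ normal words with at most $\ell$ letters. So we can choose $t\ge1$ and $\ell>3t$ such that at most $t$ normal words have exactly $\ell$ letters. In a normal word with $\ell+t$ letters, two of the $t+1$ factors of length $\ell$ coincide. Its positions $t+1,\dots,\ell$ therefore have a period at most $t$.

Delete $t$ letters from each end of a long normal word, and call the result $w$. Every factor of $w$ of length $\ell-t\ge2t+1$ has a period at most $t$. Let $r\le t$ be a period of the first such factor. Suppose that $r$ is a period of $w$ up to position $j-1$, and let $r'\le t$ be a period of the factor ending at $j$. Then
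$$w_j=w_{j-r'}=w_{j-r'-r}=w_{j-r}.$$
By induction, $r$ is a period of $w$.

Hence all normal words are $ac^kb$ with $a,b,c$ of bounded length. Replace the words $c$ by powers having a common degree, and absorb the remainders into $b$. ∎

We include the empty word in $\mathcal U$.

**Lemma 3.2.** *There are finitely many rational series $g_i$ such that every homogeneous element of $F$ annihilated by all $g_i$ belongs to $I$.*

*Proof.* Fix $c\in\mathcal C$. For $a\in\mathcal U$ and $c'\in\mathcal C$, the $d+1$ elements $c^{d-j}a(c')^j$, $0\le j\le d$, have the same degree. They are therefore linearly dependent in $A$. Solve a dependence for its term with largest $j$, and multiply by powers of $c$ on the left and of $c'$ on the right. For $i,k\ge d$ this gives
$$c^ia(c')^k\in\operatorname{span}\{c^{i+t}a(c')^{k-t}:1\le t\le d\}.$$
By induction on $k$ and Lemma 3.1, the right ideal $c^dA$ is generated, as a left $\mathbb C[c]$-module, by the finitely many words $c^da(c')^kb$ with $k<d$. Call these words $y_j$. One of them is $c^d$.

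There are consequently scalar matrices $C_\mu$ such that, in $A$,
$$y_ix_\mu=\sum_j(C_\mu)_{ij}\,c^{\kappa}y_j. \tag{2}$$
In each nonzero term the integer $\kappa\ge0$ is determined by homogeneity. Iterating,
$$y_iw=\sum_j(C_w)_{ij}\,c^{\kappa}y_j,\qquad p\kappa=\deg y_i+\deg w-\deg y_j .$$
The exponent depends on $w$ only through its degree. So if $f$ is homogeneous and $f(C)=0$, then $y_if=0$ for all $i$, and hence $c^dAf=0$.

Now let $C$ be the direct sum of these tuples over all $c\in\mathcal C$. By Lemma 3.1, there is $L$ such that
$$u\in\sum_{c\in\mathcal C}Ac^dA\quad\text{for every word $u$ with $L$ letters.} \tag{3}$$
For such $u$ and homogeneous $f$, the equation $f(C)=0$ therefore implies $uf\in I$.

Take the following series as the $g_i$:

- the indicator of each word with fewer than $L$ letters;
- for each word $u$ with $L$ letters and each matrix position $(j,k)$, the series equal to $(C_v)_{jk}$ on $uv$ and to zero on words not beginning with $u$.

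A homogeneous element annihilated by all of them has the form $\sum_uuf_u$, where each $f_u$ is homogeneous and $f_u(C)=0$. It belongs to $I$. ∎

Write $I_N^\perp\subset F_N^*$ for the annihilator of $I_N$.

**Proposition 3.3.** *If $I$ is finitely generated, there are finitely many rational series $\psi^j$ whose restrictions to $F_N$ span $I_N^\perp$ for every $N$.*

*Proof.* By Lemma 3.2, the span of the restrictions $g_i|_{F_N}$ contains $I_N^\perp$. Put $g_z=\sum_iz_ig_i$, and define matrices $E_N\ge0$ by
$$\langle z,E_Nz\rangle=\sum_r\ \sum_{u,v:\ \deg(urv)=N}|g_z(urv)|^2 .$$
Here $r$ runs over a finite set of homogeneous generators of $I$, and $u,v$ are words. Then $z\in\ker E_N$ if and only if $g_z|_{F_N}\in I_N^\perp$.

Write $g_i(w)=\lambda_iC_w\zeta$ with a common tuple $C$, and set
$$R(t)=\Big(1-\sum_\mu t^{\deg x_\mu}\,\overline{C_\mu}\otimes C_\mu\Big)^{-1}.$$
Then
$$\sum_N(E_N)_{ij}t^N=\sum_rt^{\deg r}(\overline{\lambda_i}\otimes\lambda_j)R(t)\big(\overline{r(C)}\otimes r(C)\big)R(t)(\overline\zeta\otimes\zeta).$$
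This is a rational function, so the entries of $E_N$ are LRS.

By Lemma 2.1, the matrices $Z_N=q(N)(1-\Pi_N)$ associated with $E_N$ have LRS entries and range $\ker E_N$. Define
$$\psi^j(w)=\sum_i(Z_{\deg w})_{ij}\,g_i(w).$$
These series span $I_N^\perp$ in each degree. They are rational, because an LRS $\lambda S^N\zeta$ evaluated at $N=\deg w$ is a rational series, with matrices $S^{\deg x_\mu}$. ∎

**Proof of Theorem 1.** Give every generator degree one. Let $I$ be generated by the elements $\sum_{|w|=m}\langle u|h|w\rangle\,w$ with $|u|=m$. Then $I_N^\perp=\mathcal G_N$, so $\dim A_N\le d$.

Proposition 3.3 gives rational ground series $\psi^j$ spanning every $\mathcal G_N$. Lemma 2.2, applied to the span of their shifts, gives $\mathcal G_{N,B}=\mathcal G_N$ for all $N$.

Finally apply Lemma 2.1 to $Y_N=\sum_j|\psi_N^j\rangle\langle\psi_N^j|$. It shows that $\dim\mathcal G_N$ is eventually periodic, and also that
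$$q_0(N)G_N\ \text{ is rational for some LRS }q_0>0. \tag{4}$$
∎

**Proof of Theorem 5.** The coefficients of the relations generate a field that embeds in $\mathbb C$, and normal words are unchanged by field extension. So we may work over $\mathbb C$.

The algebra $F$ acts on the right on the span of the shifts of the $\psi^j$, by $(\psi\cdot f)(w)=\psi(fw)$. The ideal $I$ acts as zero. A homogeneous element acting as zero is annihilated by all $\psi^j$, so it lies in $I$. This gives a homomorphism $\pi:A\to M_D$ that is injective on each $A_N$. The map $a\mapsto\pi(a)t^{\deg a}$ on homogeneous elements extends to the required embedding.

Fix a residue class of degrees $N=N_0+pk$, with $N_0$ large. By Lemma 3.1, the normal words of degree $N$ lie among finitely many candidates $w_i(k)=a_ic_i^{k+k_i}b_i$.

The relative order of two candidates, including possible equality, is constant for large $k$. This is clear if the infinite words $a_ic_i^\infty$ and $a_jc_j^\infty$ differ. If they agree, the two candidates can be written as $uc^{k-k_0}b$ and $uc^{k-k_0}b'$, where $c$ is a common cyclic rotation of $c_i$ and $c_j$. Their order is then that of $b$ and $b'$.

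A candidate is normal exactly when its image under $\pi$ is outside the span of the images of the smaller candidates. This is decided by the vanishing of finitely many minors, each an LRS in $k$. By Skolem–Mahler–Lech, normality of $w_i(k)$ is eventually periodic in $k$. Both remaining assertions follow. ∎

## 4. Overlaps and the gap

For $N=a+b+c$ put
$$\Delta(a,b,c)=G_{[1,a+b]}G_{[a+1,N]}-G_N,\qquad \delta(b)=\sup_{a,c\ge0}\|\Delta(a,b,c)\| .$$
Since $G_N$ lies below both projections,
$$\|\Delta(a,b,c)\|_2^2=\operatorname{Tr}\big(G_{[1,a+b]}G_{[a+1,N]}\big)-\dim\mathcal G_N. \tag{5}$$
These definitions and (5) also apply to the spaces $\mathcal G_{N,B}$.

**Lemma 4.1.** *Assume (A1).*

*(i) If (A2) holds, then $\delta(b)=O(s^b)$.*

*(ii) If there is $k\ge m$ such that $\|\Delta(a,b,c)\|<1/2$ for all $a,b,c\in\{k,k+1\}$, then (A2) holds.*

*Proof.* Part (i) is a theorem of Kastoryano and Lucia [KL, Sections 2.2 and 3.2]. It holds for all uniformly gapped frustration-free Hamiltonians of finite range. They take the interaction terms to be projections. Replacing $h$ by its support projection changes neither the ground spaces nor the validity of (A2).

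Part (ii) is the argument of [FNW]. Let $\varepsilon<1/2$ bound the eight norms. Split a long chain into consecutive blocks $J_i$ of lengths $k$ or $k+1$, and put $p_i=1-G_{J_i\cup J_{i+1}}$. The two-projection inequality [FNW, Lemma 6.3] gives
$$p_ip_{i+1}+p_{i+1}p_i\ge-\varepsilon(p_i+p_{i+1}).$$
All other pairs commute, so $(\sum p_i)^2\ge(1-2\varepsilon)\sum p_i$. The kernel of $\sum p_i$ is $\mathcal G_N$. Since the blocks have bounded length, $\sum p_i\le CH_N$ with $C$ independent of $N$. This proves (A2). ∎

**Proof of Theorem 4.** Put
$$\Theta(k)=\sum_{a,b,c\in\{k,k+1\}}\|\Delta(a,b,c)\|_2^2 .$$
Let $(\lambda,C_{\mu\nu},\zeta)$ represent the rational sequence $Y_N=q_0(N)G_N$ of (4), and put $S=\sum_\mu C_{\mu\mu}$. Then
$$\operatorname{Tr}\big((Y_{a+b}\otimes1)(1\otimes Y_{b+c})\big)=(\lambda S^a\otimes\lambda)\Big(\sum_{\mu,\nu}C_{\mu\nu}\otimes C_{\nu\mu}\Big)^b(\zeta\otimes S^c\zeta).$$
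By (5), it follows that $\Theta=f/g$ for LRS $f\ge0$ and $g>0$. We claim that
$$\text{(A2)}\iff\operatorname{rad}f<\operatorname{rad}g. \tag{6}$$

The range of $\Delta(a,b,c)$ lies in $\mathcal G_{a+b}\otimes\mathcal G_c$, so its rank is at most $d^2$. Under (A2), Lemma 4.1(i) therefore gives $f(k)\le Cs^kg(k)$, which implies the inequality. Conversely, the inequality gives $\Theta(k)\to0$ along a subsequence on which $g(k)^{1/k}\to\operatorname{rad}g$. Then Lemma 4.1(ii) applies.

It remains to compute the two radii. The conclusion of Lemma 3.2 follows from finite data: integers $d,L$, a set $\mathcal C$, and for each $c\in\mathcal C$ a list of words $y_j$ containing $c^d$, subject to (2) and (3). For given integers and words, these conditions are finite linear algebra problems over $\overline{\mathbb Q}$. We enumerate all such data until the conditions hold. Under (A1) the search terminates.

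Every later construction is explicit, except for the rank sequences in Lemma 2.1. Their eventual periodic patterns are computable, because the arithmetic progressions in the Skolem–Mahler–Lech theorem are computable [BM]. Indeed, take a common multiple of the orders of the roots of unity among the ratios of roots of an LRS. On each residue class to this modulus, the LRS either vanishes eventually or has finitely many zeros, and its exponential polynomial shows which.

Using these eventual patterns alters the constructed sequences at only finitely many lengths. We thus compute LRS that agree with $f$ and $g$ for all large $k$, without needing to know the threshold. Their radii are real algebraic numbers, so (6) can be decided. ∎

## 5. Class G gives gapped Hamiltonians

We prove Theorem 2(b), Theorem 2(c) and the "if" part of Theorem 2(a). The method is that of [FNW].

### 5.1 The Gram operator

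Assume (G1) and write $T=T_B$. For an observable $Q$ on $l$ sites, put
$$\mathbb E_Q(X)=\sum_{|u|=|v|=l}\langle u|Q|v\rangle B_uXB_v^* .$$
Then $\|\mathbb E_Q\|\le\|T^l(1)\|\,\|Q\|\le C\|Q\|$. If $Q$ is placed on $[a+1,a+l]$ and $N=a+l+c$, direct expansion gives
$$\langle\Gamma_N(\xi\eta^*),Q\,\Gamma_N(\xi'\eta'^*)\rangle=\langle\xi,T^a\mathbb E_QT^c(\eta\eta'^*)\,\xi'\rangle. \tag{7}$$

Let $\mathsf M(x,y)$ be the operator $X\mapsto xXy$ on the Hilbert space $M_D$. By (1) and (7),
$$\Gamma_N^*\Gamma_N=S_N+O(s^N),\qquad S_N=\sum_\alpha\mathsf M(e_\alpha,\rho_{\alpha+N}). \tag{8}$$
The sequence $S_N$ is periodic, and its rank is the right side of (G2). Continuity of eigenvalues gives the following.

**Lemma 5.1.** *Given (G1), condition (G2) holds if and only if the nonzero singular values of $\Gamma_N$ are bounded away from zero for large $N$.*

Now assume (G2) as well. For $x\ge0$, write $x^+$ for its inverse on its range, extended by zero. Define
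$$\Omega_N(x,y)=\Gamma_N\mathsf M(x,y)\Gamma_N^*,\qquad P_N=\Gamma_NS_N^+\Gamma_N^*=\sum_\alpha\Omega_N(e_\alpha^+,\rho_{\alpha+N}^+).$$
The nonzero eigenvalues of $P_N$ are those of $(S_N^+)^{1/2}\Gamma_N^*\Gamma_N(S_N^+)^{1/2}$. By (8), for large $N$ there are exactly $\operatorname{rk}S_N$ of them, each equal to $1+O(s^N)$. By (G2), the range of $P_N$ is then all of $\mathcal G_{N,B}$. Hence
$$\|P_N-G_{N,B}\|_1=O(s^N). \tag{9}$$

The matrix entries of $\Omega_N(x,y)$ are $\operatorname{Tr}(B_w^*xB_{w'}y)$. So tracing out its first $a$ and last $c$ sites gives
$$\Omega_{N-a-c}\big(T^{*a}(x),T^c(y)\big). \tag{10}$$
Since $\operatorname{Tr}\mathsf M(x,y)=\operatorname{Tr}x\operatorname{Tr}y$, formula (8) also gives, for bounded $x,y,x',y'$,
$$\operatorname{Tr}\big(\Omega_b(x,y)\Omega_b(x',y')\big)=\sum_{\gamma,\gamma'}\operatorname{Tr}(xe_\gamma x'e_{\gamma'})\operatorname{Tr}(\rho_{\gamma'+b}\,y'\rho_{\gamma+b}\,y)+O(s^b). \tag{11}$$

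### 5.2 The gap

We estimate the trace in (5) for the spaces $\mathcal G_{N,B}$. It equals the trace of the product of the two partial traces onto the middle $b$ sites. Partial traces contract the trace norm. By (9), we may therefore replace both projections by the operators $P$, with error $O(s^b)$ uniformly in $a,c$.

By (10), we must sum (11) over $\alpha,\beta$, with
$$x=T^{*a}(e_\alpha^+),\qquad y=\rho_{\alpha+a+b}^+,\qquad x'=e_\beta^+,\qquad y'=T^c(\rho_{\beta+b+c}^+).$$
The first factor in (11) vanishes unless $\gamma=\gamma'=\beta=\alpha+a$, and then it equals $\operatorname{rk}e_\alpha$. In that case the second factor is
$$\operatorname{Tr}\big(\rho_{\beta+b}\,T^c(\rho^+_{\beta+b+c})\big)=\operatorname{rk}\rho_{\alpha+N}.$$
By (G2) and (5), $\|\Delta(a,b,c)\|_2^2=O(s^b)$ uniformly in $a,c$.

Choose $m$ so large that $\delta(b)<1/2$ for $b\ge m-1$. Taking $a=c=1$ gives
$$(\mathcal G_{N-1,B}\otimes V)\cap(V\otimes\mathcal G_{N-1,B})=\mathcal G_{N,B}\qquad(N>m),$$
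because a vector in the intersection orthogonal to $\mathcal G_{N,B}$ would be fixed by $\Delta$. By induction, $h=1-G_{m,B}$ has ground spaces $\mathcal G_{N,B}$ for all $N\ge m$.

Any interaction with these ground spaces for large $N$ satisfies (A1) by (G2), and (A2) by Lemma 4.1(ii). This proves (b) and the "if" part of (a).

### 5.3 Proof of Theorem 2(c)

Fix $\alpha\in\Sigma$. On each interval $[a+1,a+l]\subset\mathbb Z$, consider $\Omega_l(\rho_{\alpha+a},e_{\alpha+a+l})$. These operators are positive and supported in $\mathcal G_{l,B}$. By (10) they have trace one and are consistent under partial traces. They define a ground state $\omega_\alpha$ on $\mathbb Z$.

For $\alpha\ne\beta$, we have $\rho_\alpha e_\gamma\rho_\beta=0$ for every $\gamma$. By (11), the Hilbert–Schmidt inner product of the density matrices of $\omega_\alpha$ and $\omega_\beta$ on $[1,l]$ tends to zero. Each has squared norm at least $1/d$. So these states are distinct, and (A3) forces $|\Sigma|=1$.

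Conversely let $|\Sigma|=1$, and drop the index. The state just constructed is $\omega(Q)=\operatorname{Tr}(\rho\,\mathbb E_Q(e))$. By (1) and (7),
$$\Gamma_N^*Q\Gamma_N=\omega(Q)\Gamma_N^*\Gamma_N+O(s^a+s^c)\|Q\|.$$
By Lemma 5.1, $G_NQG_N=\omega(Q)G_N+O(s^a+s^c)\|Q\|$. Every ground state on $\mathbb Z$ therefore equals $\omega$, which proves (A3).

Next, (9) and (10) give
$$\frac{\operatorname{Tr}(G_NQ)}{\operatorname{Tr}G_N}=\frac{\operatorname{Tr}\big(e^+\,T^a\mathbb E_QT^c(\rho^+)\big)}{\operatorname{rk}e\,\operatorname{rk}\rho}+O(s^N)\|Q\| .$$
Take $a=0$ or $c=0$ and use (1). This gives the estimates in (A4a), with limiting ground states
$$\omega_R(Q)=\frac{\operatorname{Tr}(e^+\mathbb E_Q(e))}{\operatorname{rk}e},\qquad \omega_L(Q)=\frac{\operatorname{Tr}(\rho\,\mathbb E_Q(\rho^+))}{\operatorname{rk}\rho}. \tag{12}$$

Let $Q$ be supported next to the edge, and let a local observable $Q'$ be separated from it by $b$ sites. By (1),
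$$\omega_R(QQ')=\omega_R(Q)\omega(Q')+O(s^b)\|Q\|\|Q'\|.$$
The case $Q=1$ lets us replace $\omega(Q')$ by $\omega_R(Q')$. This clustering is uniform in $Q'$, so $\omega_R$ is a factor state [BR, Theorem 2.6.10]. The same argument applies to $\omega_L$. ∎

## 6. A gap forces Class G

Assume (A1) and (A2). By Lemma 4.1, $\delta(b)=O(s^b)$. We construct a tuple in Class G in four steps.

### Step 1. Normalizing the denominator

The scalar $q_0$ in (4) may grow or oscillate. The gap allows us to remove this behaviour.

**Proposition 6.1.** *There is an LRS $q(N)=1+O(s^N)$ such that $q(N)G_N$ is rational.*

*Proof.* Let $\mathcal R$ be the ring of LRS $q$ with $\operatorname{rad}q\le1$, under pointwise operations. Consider its ideals
$$\mathfrak m=\{q:\operatorname{rad}q<1\},\qquad \mathfrak a=\{q\in\mathcal R:q(N)G_N\text{ is rational}\}.$$
We must show that $1\in\mathfrak a+\mathfrak m$. Let $(\sigma q)(N)=q(N-1)$ for $N\ge1$, and $(\sigma q)(0)=q(0)$. This is a ring endomorphism of $\mathcal R$ preserving $\mathfrak m$.

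*Claim: if $q\in\mathfrak a$, then some power of $\sigma q$ belongs to $\mathfrak a+\mathfrak m$.*

For $N\ge2$ put
$$Y_N=G_{[1,N-1]}G_{[2,N]}G_{[1,N-1]}=G_N+R_N .$$
Then $R_N=\Delta\Delta^*$ with $\Delta=\Delta(1,N-2,1)$. Thus $R_N\ge0$, $R_NG_N=0$, $\|R_N\|=O(s^N)$, and $\operatorname{rk}R_N\le\kappa:=nd$.

Put $u=(\sigma q)^3$. The sequence $uY$ is rational, and $\dim\mathcal G_N$ is an LRS by Theorem 1. So for $i\ge1$,
$$\operatorname{Tr}\big((uR_N)^i\big)=\operatorname{Tr}\big((uY_N)^i\big)-u^i\dim\mathcal G_N$$
is an LRS. Let $\epsilon_j(N)$ be the elementary symmetric functions of the eigenvalues of $R_N$. By Newton's identities, each $u^j\epsilon_j$ is an LRS.

The polynomial $p_N(t)=\sum_{j=0}^\kappa(-1)^j\epsilon_j(N)t^{\kappa+1-j}$ vanishes at zero and on the spectrum of $R_N$. Hence $p_N(Y_N)=p_N(1)G_N$, and
$$u^{\kappa+1}p_N(1)\,G_N=\sum_{j=0}^\kappa(-1)^j(u^j\epsilon_j)(uY_N)^{\kappa+1-j}.$$
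The right side is rational. The scalar
$$q'=u^{\kappa+1}p_N(1)=\sum_j(-1)^j(u^j\epsilon_j)u^{\kappa+1-j}$$
is an LRS. Since $p_N(1)=1+O(s^N)$, we have $q'-u^{\kappa+1}\in\mathfrak m$. Thus $q'\in\mathfrak a$, and the claim follows.

Let $\mathfrak r$ be the radical of $\mathfrak a+\mathfrak m$. By the claim, $\sigma$ maps $\mathfrak a+\mathfrak m$ into $\mathfrak r$. Therefore $\sigma\mathfrak r\subset\mathfrak r$.

By (4), $\mathfrak a$ contains the sequence $(\operatorname{rad}q_0)^{-N}q_0(N)$, which has a root $\lambda$ of modulus one. The operator $1-\lambda_i\sigma$ lowers by one the degree of the polynomial attached to the root $\lambda_i$, and preserves the other degrees. Applying these operators repeatedly, we obtain an element of $\mathfrak r$ that eventually equals a nonzero multiple of $\lambda^N$.

Finitely supported sequences lie in $\mathfrak m$, so the sequence $\lambda^N$ belongs to $\mathfrak r$. It is a unit of $\mathcal R$. Hence $1\in\mathfrak a+\mathfrak m$. ∎

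### Step 2. The half-line tuple

This step adapts the construction in [M] and [O2, Section 2], without assuming uniqueness or a factor property.

Let $\mathfrak A$ be the quasi-local algebra of $[1,\infty)$. For a representation $\pi$, put $K(\pi)=\bigcap_N\operatorname{Ran}\pi(G_N)$. Let $(\pi_\alpha,\mathcal H_\alpha)_{\alpha\in\Sigma}$ represent the equivalence classes of irreducible representations with $K_\alpha:=K(\pi_\alpha)\ne0$.

The ground states form a nonempty weak-\* closed face of the state space. This face is the closed convex hull of its pure states, and each of these is given by a vector in some $K_\alpha$. In particular $\Sigma\neq\emptyset$.

Let $\pi$ be a direct sum of finitely many distinct $\pi_\alpha$. Then $\pi(\mathfrak A)''=\bigoplus B(\mathcal H_\alpha)$. The compression to $K(\pi)$ of an observable $Q$ on $[1,N]$ depends only on $G_NQG_N$. These compressions form an increasing sequence of spaces of dimension at most $d^2$, whose union is weakly dense in $\bigoplus B(K_\alpha)$. Hence $\sum(\dim K_\alpha)^2\le d^2$.

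So $\Sigma$ is finite. Let $\pi,\mathcal H,K$ be the direct sums over all of $\Sigma$. Then $K$ is finite-dimensional, and every half-line ground state is given by a density matrix on $K$.

Splitting off the first site identifies $\mathfrak A$ with $M_n\otimes\mathfrak A$. Each $\pi_\alpha$ is then equivalent to $\mathrm{id}\otimes\pi'$ for an irreducible $\pi'$, and $K_\alpha$ is carried into $V\otimes K(\pi')$. So $\pi'$ defines an element $\alpha+1$ of $\Sigma$. Since $\pi'$ determines $\pi_\alpha$, the map $\alpha\mapsto\alpha+1$ is a permutation.

Together these equivalences give a unitary $\mathcal H\to V\otimes\mathcal H$. Its iterates $\hat U_N:\mathcal H\to V^{\otimes N}\otimes\mathcal H$ satisfy
$$\hat U_N\,\pi(Q\otimes Q')=(Q\otimes\pi(Q'))\,\hat U_N$$
for $Q$ on the first $N$ sites. They restrict to isometries
$$U_N:K\to\mathcal G_N\otimes K,\qquad U_N\xi=\sum_{|w|=N}|w\rangle\otimes v_w^*\xi,$$
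where the case $N=1$ defines the tuple $v$ on $K$.

**Lemma 6.2.** *The tuple $v$ satisfies (G1), with $e_\alpha$ the projection onto $K_\alpha$.*

*Proof.* We have $T_v^N(X)=U_N^*(1\otimes X)U_N$. Since $U_1K_\alpha\subset V\otimes K_{\alpha+1}$, this gives $T_v(e_{\alpha+1})=e_\alpha$.

Extend $X\in B(K)$ by zero to $\mathcal H$. The operators $\hat U_N^*(1\otimes X)\hat U_N$ are uniformly bounded and commute with the observables on $[1,N]$. All their weak limit points therefore lie in $\pi(\mathfrak A)'=\bigoplus\mathbb C1_{\mathcal H_\alpha}$. Compressing to $K$, we see that all limit points of $T_v^N(X)$ lie in $\operatorname{span}\{e_\alpha\}$. Thus $T_v^N\to0$ on the finite-dimensional quotient by this span. ∎

### Step 3. A uniform lower bound

Put $W_k=\operatorname{Tr}_K(U_kU_k^*)$, a positive operator on $V^{\otimes k}$.

**Lemma 6.3.** *There is $\ell$ such that, for all large $N$,*
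$$G_N(W_{N-\ell}\otimes1)G_N\ge\frac1{8d}\,G_N .$$

*Proof.* Apply the bound $\|\Delta(a,k,c)\|\le\delta(k)$ in the representation $\mathrm{id}\otimes\pi$ on $V^{\otimes a}\otimes\mathcal H$, and let $c\to\infty$. The projections $G_{[a+1,a+k+c]}$ converge strongly to the projection onto $V^{\otimes a}\otimes K$. The projections $G_{a+k+c}$ converge strongly to the projection $U_aU_a^*$ onto $\hat U_aK$. Restricting to $V^{\otimes a}\otimes K$ and applying $1\otimes\hat U_k$, we get
$$\big\|(G_{a+k}\otimes1_K)(1\otimes U_k)-U_{a+k}U_a^*\big\|\le\delta(k). \tag{13}$$
Fix $k$ with $\sqrt{\dim K}\,\delta(k)\le(8d)^{-1/2}$.

The $k$-site density matrix $\tau$ of a half-line ground state satisfies $\tau\le W_k$ and $\operatorname{rk}\tau\le d$. Hence $\operatorname{Tr}(\tau W_k)\ge\operatorname{Tr}\tau^2\ge1/d$. By weak-\* compactness, there is $\ell$ such that every state supported in $\mathcal G_{k+\ell}$ gives $W_k\otimes1$ expectation at least $1/(2d)$. Otherwise a limit point as $\ell\to\infty$ would be a half-line ground state violating the preceding bound.

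Let $\phi\in\mathcal G_N$ be a unit vector, where $N=a+k+\ell$, and let $\tau$ now be its marginal on the first $a+k$ sites. Then $\tau G_{a+k}=\tau$. The marginal of $\phi$ on the last $k+\ell$ sites is supported in $\mathcal G_{k+\ell}$. By the choice of $\ell$ and by (13),
$$\begin{aligned}(2d)^{-1/2}&\le\big(\operatorname{Tr}\tau(1\otimes W_k)\big)^{1/2}=\|(\tau^{1/2}\otimes1_K)(1\otimes U_k)\|_2\\&\le\|(\tau^{1/2}\otimes1_K)U_{a+k}\|_2+\sqrt{\dim K}\,\delta(k)\\&\le\big(\operatorname{Tr}\tau W_{a+k}\big)^{1/2}+(8d)^{-1/2}.\end{aligned}$$
Thus $\langle\phi,(W_{N-\ell}\otimes1)\phi\rangle\ge1/(8d)$. ∎

### Step 4. Construction of the tuple

Put $\mathcal J=K\otimes V^{\otimes\ell}$. For $\xi\in K$, define a rational $\mathcal J$-valued series by
$$\phi^\xi(uw)=v_u^*\xi\otimes|w\rangle\qquad(|w|=\ell),$$
with value zero on words shorter than $\ell$. For $N\ge\ell$, the vector $\phi_N^\xi$ has norm $n^{\ell/2}\|\xi\|$ and is fixed by $G_{[1,N-\ell]}$. Also $(\partial_\mu\phi^\xi)_N=\phi_N^{v_\mu^*\xi}$.

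With $q$ from Proposition 6.1, set
$$\psi_N^\xi=q(N)G_N\phi_N^\xi,\qquad \Psi_N^\xi=U_N\xi\oplus\psi_N^\xi .$$
Then $\Psi^\xi$ is a rational ground series with values in $K\oplus\mathcal J$, and it depends linearly on $\xi$. Let $(\xi_i)$ be an orthonormal basis of $K$. By Lemma 6.3, there is $N_0$ such that for $N\ge N_0$,
$$\sum_i\operatorname{Tr}_{\mathcal J}|\psi_N^{\xi_i}\rangle\langle\psi_N^{\xi_i}|=|q(N)|^2G_N(W_{N-\ell}\otimes1)G_N\ge\frac1{16d}G_N. \tag{14}$$

Call a series $\chi$ *small* if $\|\chi_N\|=O(s^N)$. Shifts of small series are small. Since $\phi^\xi_{N+1}$ is fixed by $G_{[1,N+1-\ell]}$,
$$\|(G_{N+1}-G_{[2,N+1]})\phi_{N+1}^\xi\|\le\delta(N-\ell)\,n^{\ell/2}\|\xi\|.$$
Contract the first site with $\langle\mu|$ and use $q(N)=1+O(s^N)$. This shows that $\partial_\mu\psi^\xi-\psi^{v_\mu^*\xi}$ is small. The corresponding difference for the component $U_N\xi$ is zero. So every series
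$$\partial_\mu\Psi^\xi-\Psi^{v_\mu^*\xi} \tag{15}$$
is a small rational ground series.

Let $M_0$ be the smallest shift-invariant space containing the series (15) and all $(K\oplus\mathcal J)$-valued ground series supported on words of length at most $N_0$. It is finite-dimensional and consists of small ground series. Since $\|\Psi_N^\xi\|\ge\|\xi\|$, the sum
$$M=\{\Psi^\xi:\xi\in K\}\oplus M_0\cong K\oplus M_0$$
is direct. It is shift-invariant by (15). Give it an inner product that extends that of $K$ and makes the two summands orthogonal.

Lemma 2.2 now gives a tuple
$$B_\mu=\begin{pmatrix}v_\mu&*\\0&z_\mu\end{pmatrix},\qquad z_\mu^*=\partial_\mu|_{M_0},$$
with $\mathcal G_{N,B}\subset\mathcal G_N$ for all $N$.

*Verification of (G1).* As functions of $w$, the entries of $z_w^*$ are fixed linear combinations of functions $\chi^j(wu)$, with $\chi\in M_0$ and $u$ a fixed word. Hence
$$\sum_{|w|=N}\|z_w\|_2^2=O(s^N),\qquad\text{whereas}\qquad\sum_{|w|=N}\|v_w\|_2^2=\dim K .$$
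The map $T_B$ is block triangular. It restricts to $T_v$ on $B(K)$, and its other diagonal blocks are
$$X\mapsto\sum_\mu v_\mu Xz_\mu^*,\qquad X\mapsto\sum_\mu z_\mu Xv_\mu^*,\qquad X\mapsto\sum_\mu z_\mu Xz_\mu^* .$$
By Cauchy–Schwarz, the powers of these three maps decay exponentially. Lemma 6.2 therefore gives (G1) for $B$.

*Exactness and (G2).* By Lemma 2.2, the components of $\psi^{\xi_i}_N$ in an orthonormal basis of $\mathcal J$ are $\Gamma_N(X_{ij})$, with $X_{ij}$ independent of $N$. Choose $C$ with $\sum_{i,j}|X_{ij}\rangle\langle X_{ij}|\le C$ on $M_D$. Then (14) gives
$$\Gamma_N\Gamma_N^*\ge\frac1{16dC}\,G_N\qquad(N\ge N_0).$$
So $\mathcal G_{N,B}=\mathcal G_N$ for $N\ge N_0$, and the nonzero singular values of $\Gamma_N$ are bounded away from zero. Lemma 5.1 gives (G2). For $N\le N_0$, equality follows from the finitely supported series included in $M_0$.

This completes the proof of Theorem 2. ∎

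## 7. Examples

**Theorem 1 includes gapless chains.** Let $n=2$, and let $h$ project onto the span of $|22\rangle$ and $|12\rangle-|21\rangle$. Ground vectors are symmetric and contain at most one letter $2$, so $\dim\mathcal G_N=2$. On the sector with one letter $2$, $H_N$ is half the Laplacian of a path. Thus (A1) holds and (A2) fails. This is the familiar W-state example.

The next two examples satisfy (A1)–(A3), but not the conclusion of Ogata's theorem. ClassA parent Hamiltonians satisfy (A4b) and (A5), by [O1, Theorem 1.18]. That conclusion would transfer both properties to $H$, because it identifies the half-line ground states and the limits $\omega_R,\omega_L$.

**Failure of (A5).** Let $n=2$ and $h=1\otimes|2\rangle\langle2|$. Then $\mathcal G_N=V\otimes|1\cdots1\rangle$, and (A1)–(A3) are immediate. The half-line ground state $|211\cdots\rangle$ has distance $2$ from each proper translate.

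**Failure of (A4b).** Let $n=3$ and, in terms of matrix units in $M_4$, put
$$B_1=\operatorname{diag}(\tfrac12,\tfrac14,1,\tfrac12),\qquad B_2=E_{23},\qquad B_3=E_{12}+E_{34}.$$
The map $T_B$ is triangular, and its eigenvalues are the products of two diagonal entries of $B_1$. So (G1) holds with $|\Sigma|=1$. The fixed points $e$ and $\rho$ are diagonal, with supports $\{1,2,3\}$ and $\{3,4\}$.

We have $B_1B_2=\frac14B_2B_1$ and $B_1B_3=2B_3B_1$. The nonzero monomials in $B_2,B_3$ are
$$1,\quad B_2,\quad B_3,\quad B_2B_3,\quad B_3B_2,\quad B_3B_2B_3,$$
and they occupy disjoint matrix positions. For $N\ge3$, the products of length $N$ therefore span a space of dimension $6=\operatorname{rk}e\cdot\operatorname{rk}\rho$. Thus $B$ is in Class G, and its parent Hamiltonians of large range satisfy (A1)–(A3).

By (12), the $l$-site density matrix of $\omega_R$ is $\frac13\Omega_l(e^+,e)$. It is block diagonal according to the word obtained by deleting all letters $1$. The trace of the block of the word $3$ is a fixed positive multiple of
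$$\sum_{i=0}^{l-1}4^{-i}\,16^{-(l-1-i)}.$$
This is positive and tends to zero, so (A4b) fails.
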